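# Short proofs of the effective and the singular positive mass theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Shi and Yu proved an effective positive mass theorem up to dimension 8, and a positive mass theorem on singular spaces under a spectral curvature condition. We give short proofs of both, under weaker hypotheses and without quoting any positive mass theorem. Positive mass forces area minimizers to drift, by a second difference of the areas of three coordinate discs. For the singular theorem, the only property of the singular set that we use is the volume of its tubular neighbourhoods.

## 1. Results

Manifolds are smooth, connected and without boundary, and Sc denotes scalar curvature. An end $E=\{|x|\ge1\}$ of a $d$-manifold is *asymptotically flat* (AF) of order $\tau>(d-2)/2$ if $\mathrm{Sc}\in L^1(E)$ and $g=\delta+k$ with
$$|k|+|x||\partial k|+|x|^2|\partial^2k|=O(|x|^{-\tau}).$$
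Other ends are arbitrary. Up to a positive factor, the mass of $E$ is
$$m=\lim_{r\to\infty}\int_{|x|=r}(\partial_\alpha k_{\alpha\beta}-\partial_\beta k_{\alpha\alpha})\frac{x^\beta}{r}.$$
The divergence of the vector field in this formula is $\sigma=\partial_\alpha\partial_\beta k_{\alpha\beta}-\partial_\beta\partial_\beta k_{\alpha\alpha}$, and
$$\mathrm{Sc}\,dv_g=\big(\sigma+O(|x|^{-2\tau-2})\big)\,dx.\tag{1}$$
We fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

The main results of [HSY1] are its Theorems 1.1 and 1.12. We prove both.

### The effective theorem

Let $M$ have dimension $n+1$, and write $x=(y,z)\in\mathbb R^n\times\mathbb R$ on $E$. Put $C_R=E\cap\{|y|<R\}$, and let $V_R$ be compact sets exhausting $\overline{M\setminus E}$. The class $\mathcal F_R$ consists of the Caccioppoli sets $\Omega\subset C_R\cup V_R$ that contain $C_R\cap\{z<-b\}$ and miss $C_R\cap\{z>b\}$ for some $b$.

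Let $\Sigma$ be the boundary of $\Omega$ (the support of its perimeter measure) off the wall $\{|y|=R\}$. A *minimizer* minimizes the area of $\Sigma$ in $\mathcal F_R$.

**Theorem 1.** *Let $(M^{n+1},g)$, $n\ge2$, have an AF end of order $\tau>\max\{n/2,n-2\}$. Assume either*

*(a) $m>0$; or*

*(b) $M$ is complete, $n+1\le8$, $\mathrm{Sc}\ge0$ and $m\ne0$.*

*Then there is $r_0$ with the following property. For every sequence of minimizers $\Omega_i\in\mathcal F_{R_i}$ with $R_i\to\infty$, the sets $\Sigma_i\cap\{|x|\ge r_0\}$ leave every compact subset of $M$. For large $i$ the rest of $\Sigma_i$ consists of closed components, and it is empty unless $M$ has a second end and $\Omega_i$ contains the sphere $\{|x|=r_0\}$.*

Case (b) is [HSY1, Theorem 1.1], without its assumption that $\mathrm{Sc}>0$ on a shell. The first alternative in that theorem, that no minimizers exist, is the vacuous case here.

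One point of wording needs care. [HSY1] treats $\Sigma_i$ as a sheet spanning the cylinder and asserts that all of $\Sigma_i$ drifts. Theorem 1 gives this literally whenever $\Sigma_i$ has no closed component, and always when $M$ has one end. In the remaining case, the constraint $\Omega\subset C_R\cup V_R$ forces a closed component that cuts off the other ends. Section 6 gives an example, satisfying all hypotheses of [HSY1], in which this component does not drift. So the assertion must be read as one about the spanning sheet.

### The singular theorem

Call a possibly incomplete manifold $(N^n,g)$ **thin** if there are Lipschitz functions $\ell:N\to[0,\infty)$ and $\varrho:N\to(0,1]$ such that, for each $L$:

- the set $\{\ell\le L,\ \varrho\ge r\}$ is compact for every $r>0$;
- $\operatorname{vol}\{\ell\le L,\ \varrho<r\}=O(r^{n/2+1})$ as $r\to0$.

Think of $\ell$ as the distance to a point and of $\varrho$ as the distance to a singular set. Complete manifolds are thin, with $\varrho=1$.

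Let $\mathcal T_c$ be the set of Lipschitz functions that equal $c$ far out in $E$ and vanish outside the union of $E$ and a compact set.

**Theorem 2.** *Let $(N^n,g)$, $3\le n\le8$, be thin with an AF end. Suppose that $\beta>1/4$, $h\ge0$, and*
$$\int_N|\nabla\phi|^2+\beta\,\mathrm{Sc}\,\phi^2\ \ge\ \beta\int_Nh\phi^2\qquad\text{for all }\phi\in\mathcal T_1.$$
*Then $m\ge0$. If $m=0$, then $h=0$ almost everywhere and $g$ is Ricci flat.*

This contains all of [HSY1, Theorem 1.12], which assumes $n\le7$ and $\beta\ge1/2$, and $\beta>1/2$ for rigidity. There $N=M\setminus\mathcal S$ is the regular part of a space $M$, and the hypotheses include the following:

- $M$ has an auxiliary metric, at most the Riemannian distance, whose closed balls are compact.
- Its balls satisfy $\mathcal H^n(B(x,r))\asymp r^n$ for small $r$, locally uniformly.
- $\mathcal S$ is a locally finite union of compact sets $\mathcal S_i$ with $\mathcal H^{k_i}(\mathcal S_i)<\infty$, where $k_i\le n/2-1$.
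- $\mathcal H^{k_i}(\mathcal S_i\cap B(x,r))\ge c_ir^{k_i}$ for $x\in\mathcal S_i$ and small $r$.

A maximal $2r$-separated subset of $\mathcal S_i$ therefore has $O(r^{-k_i})$ points, and the $3r$-balls about them cover the $r$-neighbourhood of $\mathcal S_i$. That neighbourhood thus has volume $O(r^{n/2+1})$. Hence $N$ is thin, with $\ell=\operatorname{dist}(\cdot,o)$ and $\varrho=\min\{1,\operatorname{dist}(\cdot,\mathcal S)\}$ in the auxiliary metric. Also $N$ is dense in $M$, so a continuous $h\ge0$ that is positive somewhere on $M$ gives $m>0$.

### Earlier work and what is new

Effective positive mass theorems in dimensions at most 7 are due to Carlotto, Chodosh and Eichmair [CCE], Carlotto [Ca], and He, Shi and Yu [HSY0]. The proof in [HSY1], reorganized in [HSY2, HSY3], constructs a foliation by minimal hypersurfaces. It then shows that the leaves are flat, using perturbed metrics and a positive mass theorem on singular hypersurfaces. That theorem in turn uses potential theory on metric measure spaces and a positive mass theorem for asymptotically locally flat manifolds.

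The positive mass theorem with arbitrary ends goes back to [LUY, Zh]. Conformal blow-up has since given the positive mass theorem up to dimension 19 [BHHSZ] and in all dimensions [BW]. Larger singular sets than ours are treated for $L^\infty$ metrics in [KWW], and for Ahlfors regular spaces with a Poincaré inequality in [BZ]. We use none of these results.

The new steps are these.

1. Positive mass alone forces drift, in every dimension (Section 2). The proof uses no sign condition on curvature, no regularity theory, no stability inequality and no foliation.
2. A tube-volume bound suffices to blow up a singular set (Lemma 4). The Sobolev and Poincaré inequalities on the singular space, and the connectedness of small spheres, all assumed in [HSY1], are not needed.
3. Lohkamp's compactification [Lo] is done directly on quadratic forms, without solving an equation (Proposition 7). Positivity and rigidity then follow from one inequality.

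Section 4 is the known Schoen–Yau descent, included in full. Our outside tools are standard elliptic theory on smooth manifolds, basic facts on BV functions, and the classical regularity theorem stated in Section 4.

## 2. Positive mass forces drift

We prove Theorem 1(a). Case (b) reduces to it, because Theorem 2 with $h=0$ gives $m\ge0$.

Since $m\ne0$, we have $\tau\le n-1$. Lowering $\tau$ slightly, we may assume $\max\{n/2,n-2\}<\tau<n-1$.

For large $\lambda$, replace $k$ by $\chi(|x|/\lambda)k$. This gives a metric $\hat g=\delta+k$ on all of $\mathbb R^{n+1}$ that equals $g$ for $|x|\ge2\lambda$. By (1), its $\sigma$ is integrable, and $\int_{\mathbb R^{n+1}}\sigma=m$. Put
$$w(y)=(\lambda+|y|)^{-\tau},\qquad w_1(y)=(\lambda+|y|)^{-\tau-1}.$$
Then $|k|\le Cw$ and $|\partial k|\le Cw_1$, with $C$ independent of $\lambda$. Define
$$D_R=\{|y|<R\},\qquad F=1+\tfrac12\sum_{i\le n}k_{ii},\qquad A_R(t)=\int_{D_R}F(y,t)\,dy.$$
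Let $e=\partial_z$. A hyperplane with Euclidean unit normal $\nu$ has $\hat g$-area element
$$1+\tfrac12\big(\operatorname{tr}k-k(\nu,\nu)\big)+O(|k|^2)=F+O\big(w|\nu-e|+w^2\big).\tag{2}$$

Suppose $\Omega\subset D_R\times\mathbb R$ has finite perimeter in the open cylinder and agrees with $\{z<0\}$ for large $|z|$. Let $\Gamma$ be its reduced boundary there, with outer normal $\nu$. Define its *excess* and *height* by the Euclidean integrals
$$\mathcal E=\int_\Gamma(1-\nu_z)=\tfrac12\int_\Gamma|\nu-e|^2,\qquad u(y)=\int_{\mathbb R}\big(1_\Omega(y,z)-1_{z<0}\big)\,dz.$$
Let $t$ be the mean of $u$ over $D_R$.

**Lemma 3.** *If $\lambda$ is large, then for all $R$ and all such $\Omega$,*
$$\big|\operatorname{area}_{\hat g}\Gamma-A_R(t)-\mathcal E\big|+\int_{D_R}w_1|u-t|\ \le\ \tfrac12(1+\mathcal E).$$

*Proof.* We use the slicing theorem for BV functions [AFP, §3.11]. For almost every $y$, the vertical slice of $\Omega$ has an odd number of boundary points $z_0<\dots<z_{2p}$, with $p=p(y)$. For bounded Borel $\Phi$,
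$$\int_\Gamma\Phi\,\nu_z=\int_{D_R}\sum_l(-1)^l\Phi(y,z_l)\,dy,\qquad \int_{D_R}2p=\int_\Gamma(|\nu_z|-\nu_z)\le\mathcal E.\tag{3}$$

Put $\varepsilon=\|w\|_{L^\infty}+\|w\|_{L^2(\mathbb R^n)}$. It tends to $0$ as $\lambda\to\infty$, because $\tau>n/2$. Writing $1=\nu_z+(1-\nu_z)$, and using (3) and then Cauchy–Schwarz, we get
$$\int_\Gamma w^2\le\varepsilon^2(1+\mathcal E),\qquad\int_\Gamma w|\nu-e|\le2\varepsilon(1+\mathcal E).\tag{4}$$

For $Y\in C_c^1(D_R;\mathbb R^n)$ we have $\int u\operatorname{div}Y=\int_\Gamma Y\cdot(\nu-e)$. So $u\in BV$ and $\int w|Du|\le\int_\Gamma w|\nu-e|$.

A $W^{1,1}$ function on a ball differs from its mean at $y$ by at most $C(n)\int|y-y'|^{1-n}|Du(y')|\,dy'$ [GT, Lemma 7.16]. Moreover,
$$\int_{\mathbb R^n}w_1(y)|y-y'|^{1-n}dy\le Cw(y').$$
To see this, put $\rho=\lambda+|y'|$. The region $|y-y'|<\rho/2$ contributes at most $C\rho^{-\tau}$. The rest contributes at most $C\int|y|^{-\tau-1}(\rho+|y|)^{1-n}dy=C'\rho^{-\tau}$, since $0<\tau<n-1$. Approximating $u$ by smooth functions, we conclude that
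$$\int_{D_R}w_1|u-t|\le C\int_{D_R}w|Du|\le C\varepsilon(1+\mathcal E).\tag{5}$$

Write $\approx$ for equality up to $C\varepsilon(1+\mathcal E)$. Then
$$\operatorname{area}_{\hat g}\Gamma\approx\int_\Gamma F\approx\mathcal E+\int_\Gamma F\nu_z\approx\mathcal E+\int_{D_R}F(y,u(y))\,dy\approx\mathcal E+A_R(t).$$
The first step is (2) with (4). The second uses $|F-1|\le C\varepsilon$. The third is (3): the integrands agree where $p=0$, and differ by at most $C\varepsilon p$ elsewhere. The last uses $|\partial_zF|\le Cw_1$ and (5). Now take $\varepsilon$ small. ∎

Fix such a $\lambda$. Given a minimizer $\Omega_R\in\mathcal F_R$, apply the lemma to $\Omega_R\cap\{|x|>2\lambda\}$, and call the resulting quantities $\Gamma_R,\mathcal E_R,u_R,t_R$. Compare $\Omega_R$ with the competitors $C_R\cap\{z<s,\ |x|>2\lambda\}$. The sphere $|x|=2\lambda$ contributes bounded area, so
$$A_R(t_R)+\tfrac12\mathcal E_R\le\inf_sA_R(s)+C_1,\tag{6}$$
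with $C_1$ independent of $R$. In particular $\mathcal E_R\le2C_1$.

**The mean height diverges.** The terms $\partial_z^2k_{zz}$ in $\sigma$ cancel, so $\sigma=-2\partial_z^2F+\operatorname{div}_yY$ with $|Y|\le C|\partial k|$. Hence, uniformly in $s$,
$$2A_R''(s)=-\int_{D_R}\sigma(y,s)\,dy+O(R^{n-2-\tau}).$$
The error tends to $0$ because $\tau>n-2$. By (6), for every $T>0$,
$$-2C_1\le A_R(t_R+T)+A_R(t_R-T)-2A_R(t_R)=\int(T-|s-t_R|)_+A_R''(s)\,ds.$$
Suppose $t_R\to t_\infty\in\mathbb R$ along some sequence $R\to\infty$. Then
$$\int_{\mathbb R^{n+1}}\Big(1-\frac{|z-t_\infty|}T\Big)_+\sigma\,dx\le\frac{4C_1}T.$$
Letting $T\to\infty$ gives $m\le0$, a contradiction. So $|t_R|\to\infty$.

**The sheet follows its mean height.** Fix $\rho$, and let $Z=\{|y|<2\rho,\ |z|<2\rho\}$. By (3) with $\Phi=1_Z$,
$$\mathcal H^n(\Gamma_R\cap Z)\le\mathcal E_R+|\{p\ge1\}|+\big|\{|y|<2\rho,\ |u_R|<2\rho\}\big|\le3C_1+o(1).$$
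The last set has measure $o(1)$ because $\int w_1|u_R-t_R|$ is bounded and $|t_R|\to\infty$.

On the other hand, suppose $x\in\Sigma_R$ and $4\lambda<|x|\le\rho<R/2$. Then
$$\mathcal H^n\big(\Gamma_R\cap B(x,|x|/2)\big)\ge c|x|^n,$$
with $c>0$ independent of $x$, $\rho$ and $R$. This is the elementary lower density bound. It follows from the isoperimetric inequalities by comparing $\Omega_R$ with $\Omega_R\cup B(x,r)$ and $\Omega_R\setminus B(x,r)$, and needs only that $g$ and $\delta$ are uniformly comparable.

Choose $r_0>4\lambda$ with $cr_0^n>3C_1$. Then for every $\rho>r_0$ and all large $R$, the set $\Sigma_R$ misses the shell $\{r_0\le|x|\le\rho\}$.

The shell therefore lies inside or outside $\Omega_R$. If it lies outside, delete from $\Omega_R$ everything in the core $M\setminus\{|x|\ge r_0\}$. If it lies inside and $M$ has one end, add the whole core, which is allowed for large $R$. In either case minimality shows that $\Sigma_R$ misses the core. This proves Theorem 1(a). ∎

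## 3. Completing a thin manifold

For any manifold $X$ and nonempty open $B\subset X$, there is a smooth $q>0$ with
$$\int_Xq\phi^2\le\int_X|\nabla\phi|^2+\int_B\phi^2\qquad\text{for all }\phi\in H^1_{\rm loc}.\tag{7}$$
Indeed, apply the Poincaré inequality on each member of an exhaustion by connected smooth compact domains, and sum with small weights.

**Lemma 4.** *Let $(X^n,g)$ be thin, $n\ge3$. Let $\gamma>2/(n-2)$, and let $0\le\zeta\in C_c^\infty(X)$ with $\zeta\not\equiv0$. There is a smooth $w\ge1$ such that $\Delta w\le\zeta$ and $w^{2\gamma}g$ is complete.*

*Proof.* If $g$ is complete, take $w=1$. Otherwise there is a divergent path of finite length. Along any such path, $\ell$ is bounded and $\inf\varrho=0$.

For each large $j$ we shall choose $r=r_j<1/j$, with $3r<\varrho$ on $\operatorname{supp}\zeta$. Take a closed domain $T_j$ with smooth boundary such that
$$\emptyset\ne\{\ell\le j,\ \varrho\le r\}\subset T_j\subset\{\ell<j+1,\ \varrho<2r\}.$$
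By (7), the $H^1_{\rm loc}$ functions of finite Dirichlet energy that vanish on $T_j$ form a Hilbert space, on which $G\mapsto\int\zeta G$ is continuous. Let $G_j$ be the unique minimizer of $\int|\nabla G|^2-2\zeta G$ in this space. It is continuous, and off $T_j$ it is smooth with $\Delta G_j=-\zeta$. By truncation,
$$0\le G_j\le K_j:=\max_{\operatorname{supp}\zeta}G_j.$$

The function $\psi=\min\{1,(\varrho/r-2)_++(\ell-j-1)_+\}$ vanishes on $T_j$ and equals $1$ on $\operatorname{supp}\zeta$. Thinness gives $\int|\nabla\psi|^2\le C_jr^{n/2-1}$. Since $\int|\nabla G_j|^2=\int\zeta G_j\le K_j\int\zeta$, we obtain
$$\Big(\int\zeta\Big)^2=\Big(\int\nabla G_j\cdot\nabla\psi\Big)^2\le C_jr^{n/2-1}K_j\int\zeta.$$
Thus $K_j\ge c_jr^{1-n/2}$, with $c_j>0$ independent of $r$. Because $\gamma(n/2-1)>1$, we can fix $r_j$ so small that
$$r_j(2^{-j}K_j)^\gamma\ge j.\tag{8}$$

Let $\Psi_j$ be smooth and concave, with $\Psi_j(s)=s$ for $s\le K_j/2$, and constant for $s\ge3K_j/4$. Then $w_j=\Psi_j(K_j-G_j)$ is smooth and nonnegative. It satisfies $\Delta w_j\le\zeta$, and $w_j\ge K_j/2$ on $T_j$.

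A given connected compact domain containing $\operatorname{supp}\zeta$ has a neighbourhood that misses $T_j$ for all large $j$. There $K_j-G_j$ is nonnegative, has Laplacian $\zeta$, and vanishes at a point of $\operatorname{supp}\zeta$. The Harnack inequality and interior estimates bound it and its derivatives on the domain, uniformly in $j$. Since $K_j\to\infty$, it equals $w_j$ there for large $j$. Hence
$$w=1+\sum_j2^{-j}w_j$$
is smooth, and $\Delta w\le\zeta$.

A divergent path of finite $g$-length crosses $\{r_j/2\le\varrho\le r_j\}$ inside $T_j$ for every large $j$. By (8), this crossing has $w^{2\gamma}g$-length at least $cj$. All other divergent paths have infinite length because $w\ge1$. ∎

Write
$$Q_a(\phi)=\int a|\nabla\phi|^2+\mathrm{Sc}\,\phi^2,\qquad S(g,U)=\mathrm{Sc}-4\frac{\Delta U}U\quad(U>0).$$
Call $X$ *spectrally positive* if, for some $a\in(0,4)$ and some smooth $q>0$, we have $Q_a(\phi)\ge\int q\phi^2$ for all compactly supported Lipschitz $\phi$.

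The gap between $a$ and $4$ permits a stronger conformal change than the usual one. A similar gain is used in [BW].

**Lemma 5.** *Let $X^n$ be spectrally positive. Suppose that it is complete, or that it is thin and $n\ge3$. Then $X$ carries a complete metric $\tilde g$ and a smooth $\tilde U>0$ with $S(\tilde g,\tilde U)>0$.*

*Proof.* There is a smooth $u>0$ with $\mathrm{Sc}-a\Delta u/u\ge q$. If $X$ is compact, take the first eigenfunction of $-a\Delta+\mathrm{Sc}-q$. Otherwise take first Dirichlet eigenfunctions on an exhaustion, normalized at a point. Their eigenvalues decrease to a nonnegative limit, and a subsequence converges by the Harnack inequality, as in [FS].

The quantity $\Delta U/U=\Delta\log U+|\nabla\log U|^2$ is convex in $\log U$. So in the complete case we may take $\tilde g=g$ and $\tilde U=u^{a/4}$.

In the thin case, let $p>1$ and take $w$ from Lemma 4 with $\gamma=2p/(n-2)$. Put
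$$v=w^p,\qquad\tilde g=v^{4/(n-2)}g,\qquad U=u^{a/4}(\sqrt w)^{1-a/4},\qquad\tilde U=U/v.$$
Then $\tilde g$ is complete. The conformal change formulas and convexity give
$$\begin{aligned}v^{4/(n-2)}S(\tilde g,\tilde U)&=\mathrm{Sc}-4\frac{\Delta U}U-\frac4{n-2}\frac{\Delta v}v\\&\ge q-\Big(\frac{4-a}2+\frac{4p}{n-2}\Big)\frac{\Delta w}w+\Big(\frac{4-a}4-\frac{4p(p-1)}{n-2}\Big)|\nabla\log w|^2.\end{aligned}$$
Choose $p$ close to $1$, so that the last coefficient is nonnegative. Since $\Delta w/w\le\zeta$, the right side is positive if $\zeta$ is chosen small. ∎

## 4. The torus obstruction

This section is the descent of Schoen and Yau [SY2], with Gromov's $\mu$-bubbles [Gr] used as in [CL]. Weighted and spectral versions appear in [CZ, CS]. The idea of blowing up the singular points in dimension 8 is from [HSY1].

Call an oriented $X^n$ *overtorical* if there are smooth maps $\theta_1,\dots,\theta_n:X\to\mathbb R/\mathbb Z$ with compactly supported differentials and $\int_Xd\theta_1\wedge\dots\wedge d\theta_n\ne0$.

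**Proposition 6.** *If $1\le n\le8$ and $(X^n,g)$ is complete and overtorical, there is no smooth $U>0$ with $S:=S(g,U)>0$.*

*Proof.* If $n=1$, such a $U$ would lift to a positive, strictly concave function on $\mathbb R$, which is impossible. Let $n\ge2$, argue by induction, and suppose that $U$ exists. Write $U^2=e^f$, so that $S=\mathrm{Sc}-2\Delta f-|\nabla f|^2$.

*A separating hypersurface.* Put $\omega=d\theta_1\wedge\dots\wedge d\theta_{n-1}$. By the coarea formula, $\omega$ has nonzero integral over some regular level of $\theta_n$, and this level is compact. Pass to the $\mathbb Z$-cover on which $\theta_n$ becomes real valued. In a suitable component, the level lifts to the compact boundary of a sublevel set $\Omega_0$, with $\int_{\partial\Omega_0}\omega\ne0$.

Smooth half the signed distance to $\partial\Omega_0$. This gives a proper smooth function $s$ with $|\nabla s|\le1$ and $\{s\le-1\}\subset\Omega_0\subset\{s<1\}$.

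*The bubble.* For large regular values $\pm L$ of $s$, define on $W=\{|s|<L\}$
$$\mu=-\frac{2\operatorname{sign}(s)\,\chi(|s|)}{L-|s|}.$$
Where $|s|\ge2$ we have $\mu^2\ge2|\nabla\mu|$. On the compact set $\{|s|\le2\}$ we have $|\nabla\mu|\le C/L$. So we can fix $L$ with $S+\mu^2-2|\nabla\mu|>0$ on $W$. Minimize
$$\int_{\partial^*\Omega}e^f-\int(1_\Omega-1_{\Omega_0})\,\mu e^f$$
over Caccioppoli sets with $\Omega\triangle\Omega_0\Subset W$.

Near $\partial W$, the field $Y=e^f\nabla s/|\nabla s|$ satisfies $|\operatorname{div}Y|\le|\mu|e^f$. By the divergence theorem, the functional does not increase when we add a fixed collar of $\{s=-L\}$ to $\Omega$ and remove a fixed collar of $\{s=L\}$. So a minimizer exists by BV compactness. Its boundary $\Sigma$ is compact, and $\int_\Sigma\omega\ne0$ by Stokes' theorem.

We use the classical regularity theorem for boundaries that minimize area up to a bounded volume term (see [Ma, Part III] and [Mo]), in the metric $e^{2f/(n-1)}g$. It says that $\Sigma$ is smooth if $n\le7$, and smooth off a finite set if $n=8$. Comparison with $\Omega\setminus B_r$ gives $\mathcal H^{n-1}(\Sigma\cap B_r)\le Cr^{n-1}$.

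Homotope $\theta_1,\dots,\theta_{n-1}$ in small balls so that they are constant near the singular points. This preserves $\int_\Sigma\omega$, so some component $\Sigma'$ of the regular part is overtorical. Either $\Sigma'$ is compact, or it has dimension 7 and is thin. In the second case take $\ell=0$, and let $\varrho$ be the ambient distance to the singular set, truncated at $1$.

*Stability.* The first variation gives $H+\partial_\nu f=\mu$. For $\psi$ compactly supported in $\Sigma'$, the second variation gives
$$\int_{\Sigma'}e^f|\nabla\psi|^2\ge\int_{\Sigma'}e^f\big(\mathrm{Ric}(\nu,\nu)+|A|^2-\nabla^2f(\nu,\nu)+\partial_\nu\mu\big)\psi^2.$$
Let $S'=S(g|_{\Sigma'},U|_{\Sigma'})$. The Gauss equation and the identity $\Delta f=\Delta_{\Sigma'}f+H\partial_\nu f+\nabla^2f(\nu,\nu)$ give
$$2\big(\mathrm{Ric}(\nu,\nu)+|A|^2-\nabla^2f(\nu,\nu)\big)=S-S'+|A|^2+\mu^2.$$
Put $\phi=U\psi$ and $q_0=\min_\Sigma(S+\mu^2-2|\nabla\mu|)>0$. On $\Sigma'$ we get
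$$Q_4(\phi)=\int e^f\big(4|\nabla\psi|^2+S'\psi^2\big)\ge q_0\int\phi^2+2\int e^f|\nabla\psi|^2.$$
Since $\nabla f$ is bounded on $\Sigma$, we have $|\nabla\phi|^2\le2e^f|\nabla\psi|^2+C\phi^2$. Therefore $Q_{4-\varepsilon}(\phi)\ge\frac12q_0\int\phi^2$ for small $\varepsilon$.

So $\Sigma'$ is spectrally positive. Lemma 5 now contradicts the induction hypothesis. ∎

## 5. Proof of Theorem 2

The following inequality is modelled on Haslhofer's lower bound for the mass of a complete manifold [Ha].

**Proposition 7.** *Let $(N^n,g)$, $3\le n\le8$, be thin with an AF end. For $0<a<4$,*
$$m\ \ge\ \Lambda_a(g):=\inf_{\phi\in\mathcal T_1}Q_a(\phi).$$

*Proof.* Suppose $\Lambda_a>m$. By scaling, and by continuity when $c=0$, we have $Q_a\ge\Lambda_ac^2$ on $\mathcal T_c$ for every $c$. Fix $b\in(a,4)$.

On $E$, replace $g$ by $g'=\delta+(1-\chi(|x|/\lambda))k$, which is Euclidean for $|x|\ge2\lambda$. Discard the exterior of the cube $[-3\lambda,3\lambda]^n$ and identify opposite faces. The resulting manifold $(X,g')$ is thin, since the end has been replaced by a compact piece. We claim that $X$ is spectrally positive for large $\lambda$.

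Fix a large integer $J$, and put $B=\{2^{-J}\lambda<|x|<2\lambda\}$. Below, $o(1)$ refers to $\lambda\to\infty$ with $J$ fixed. By (1) and the divergence theorem,
$$\int_B\mathrm{Sc}_{g'}\,dv_{g'}=-m+o(1).\tag{9}$$

Let $\phi$ be Lipschitz and compactly supported on $X$, and put $D=\int_X|\nabla\phi|^2$. One of the $J$ dyadic annuli $\{s<|x|<2s\}$ between $2^{-J}\lambda$ and $\lambda$ carries energy at most $D/J$. Let $c$ be the mean of $\phi$ on this annulus.

Define $\psi\in\mathcal T_c$ on $N$ to be $\phi$ on the inner side of the annulus, $c$ on the outer side, and $c+(1-\chi(|x|/s))(\phi-c)$ on the annulus. The Euclidean Poincaré inequality gives
$$\int_N|\nabla\psi|^2\le(1+C/J)D,\qquad\int_B(\psi-c)^2\le\int_B(\phi-c)^2\le C_J\lambda^2D,$$
with $C$ independent of $J$.

Both scalar curvatures are $O(\lambda^{-\tau-2})$ on $B$. So replacing $\phi^2$ and $\psi^2$ by $c^2$ in the curvature integrals over $B$ costs at most
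$$C_J\big(\lambda^{-\tau}D+\lambda^{(n-2)/2-\tau}|c|\sqrt D\big)=o(1)(D+c^2).$$
With (9) and $\mathrm{Sc}_g\in L^1(E)$, this gives, uniformly in $\phi$,
$$\int_X\mathrm{Sc}_{g'}\phi^2=\int_N\mathrm{Sc}_g\psi^2-mc^2+o(1)(D+c^2).$$
Using $Q_a(\psi)\ge\Lambda_ac^2$, we find that on $X$
$$Q_b(\phi)\ge\big(b-a-Ca/J-o(1)\big)D+\big(\Lambda_a-m-o(1)\big)c^2.$$
Choose $J$, and then $\lambda$, so that both coefficients are positive. The right side then dominates a positive multiple of $D+\int_B\phi^2$, and (7) proves the claim.

By Lemma 5, $X$ has a complete metric and a function with $S>0$. Let $\vartheta:\mathbb R/6\lambda\mathbb Z\to\mathbb R/\mathbb Z$ be a smooth map of degree one that vanishes on $[-2\lambda,2\lambda]$. If $X$ is orientable, the maps $\theta_i=\vartheta(x_i)$, extended by zero, show that it is overtorical. Otherwise pass to the orientation cover, use these maps on one of the two copies of the toral piece, and extend by zero. Either way we contradict Proposition 6. ∎

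*Proof of Theorem 2.* Put $a=1/\beta$ and fix $b\in(a,4)$. On $\mathcal T_1$ we have $Q_a(\phi)\ge\int h\phi^2\ge0$. Hence
$$m\ge\Lambda_b=\inf_{\mathcal T_1}\Big(Q_a(\phi)+(b-a)\int|\nabla\phi|^2\Big)\ge0.$$

Suppose $m=0$. Then there are $\phi_i\in\mathcal T_1$ with $Q_a(\phi_i)\to0$ and $\int|\nabla\phi_i|^2\to0$. Hardy's inequality on $E$, together with (7), gives for each compact $K$
$$\int_K(\phi-1)^2\le C_K\int|\nabla\phi|^2\qquad(\phi\in\mathcal T_1).\tag{10}$$
So $\phi_i\to1$ in $L^2_{\rm loc}$, and Fatou's lemma gives $\int h=0$. For $\psi\in C_c^\infty(N)$ and every $s\in\mathbb R$,
$$0\le\lim_iQ_a(\phi_i+s\psi)=2s\int\mathrm{Sc}\,\psi+s^2Q_a(\psi).$$
Therefore $\mathrm{Sc}\equiv0$.

Finally, following [SY1], put $g_s=g-s\eta\,\mathrm{Ric}$, with $0\le\eta\in C_c^\infty(N)$ and $s>0$ small. This metric is thin and has mass zero. Its scalar curvature is $O(s)$ and is supported in $\operatorname{supp}\eta$. The first variation of total scalar curvature gives
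$$\int\mathrm{Sc}_{g_s}\,dv_{g_s}=s\int\eta|\mathrm{Ric}|^2+O(s^2).$$
For $\phi\in\mathcal T_1$ with energy $D$, inequality (10) then yields
$$Q_b^{g_s}(\phi)\ge\tfrac b2D+s\int\eta|\mathrm{Ric}|^2-Cs\,(s+\sqrt D+D)\ge s\int\eta|\mathrm{Ric}|^2-C's^2.$$
Proposition 7 says that $\Lambda_b(g_s)\le0$. Dividing by $s$ and letting $s\to0$ gives $\eta\,\mathrm{Ric}=0$. ∎

This also completes the proof of Theorem 1(b).

## 6. Closed components need not drift

This example is not used above. It shows that the exception in Theorem 1 cannot be removed.

Let $3\le n\le7$, and give $M=\mathbb R^{n+1}\setminus\{0\}$ the metric
$$g=\big(1+|\xi|^{1-n}+(1+|\xi|^2)^{(1-n)/2}\big)^{4/(n-1)}|d\xi|^2.$$
It is complete, with two AF ends, $\mathrm{Sc}>0$, $m>0$ and $g\ge|d\xi|^2$. Fix $\max\{n/2,n-2\}<\tau<n-1$ and a small nonzero $0\le\eta\in C_c^\infty((1,2))$. On the outer end, use the AF coordinates of order $\tau$ defined by
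$$\xi=\Big(\big(1-|x|^{-\tau}\eta(z/|y|)\big)y,\ z\Big).$$
The cylinder $C_R$ has a neck between heights $R$ and $2R$. Since $n-\tau>1$, for large $R$ some disc in the neck has area at most $|D_R|-cR^{n-\tau}$. For $s\le R$, on the other hand, $A_R(s)\ge|D_R|-C$.

*Minimizers exist.* Minimize under the additional constraint $\Sigma\subset\{|z|\le b\}$ in $E$, with $b$ large. The minimum is less than $|D_R|$. By the lower density bound, which also holds up to the straight wall, $\Sigma$ misses some slice $\{z=z_+\}$ with $2R<z_+<b_0$, where $b_0$ is independent of $b$.

If $\Omega$ contained this slice, the part of $\Sigma$ above it would project onto $D_R$ and have area at least $|D_R|$. So $\Omega$ misses the slice and, by minimality, everything above it. The symmetric argument applies below $-2R$. The constrained minimum is thus independent of large $b$, and is a minimum in $\mathcal F_R$.

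*They all meet a fixed compact set.* By (6), $t_R>R$ for large $R$. Fix a large $\rho$. By Lemma 3 and (3), most $y$ with $r_0<|y|<\rho$ have $p(y)=0$ and $u_R(y)>\rho$. So $\Omega_R$ contains the shell $\{r_0\le|x|\le\rho\}$.

The part of $\Sigma_R$ in the core then separates the two ends. By minimality its area is at most that of $\{|x|=r_0\}$. A separating hypersurface inside $\{|\xi|<\epsilon\}$ has area at least $c\epsilon^{-n}$, so this part meets a fixed compact set.
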